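\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathrm B}
\newcommand{\Rad}{\mathsf{Radius}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\dist}{dist}

\title{The threshold for computing the edit distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At each density $p$, the edit distance function of a hereditary graph property is determined by a finite colored regularity graph (CRG). We determine the densities at which such a CRG can be found. For $3\sqrt2-4\le p\le 5-3\sqrt2$, we give an algorithm that takes a finite list of forbidden induced subgraphs and returns an optimal CRG, and with it the exact value of the edit distance function at $p$. For every other computable $p\in(0,1)$, no such algorithm exists. The threshold comes from spectral graph theory: whether finitely many forbidden subgraphs force the spectral radius to be at most $\lambda$ is decidable if and only if $\lambda\le3/\sqrt2$. Our description of large optimal CRGs also proves the conjecture of Cox, Martin and McGinnis that $\Forb(K_{s,t})$ has no accumulation point in $(0,1]$.
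\end{abstract}

\section{Introduction}

For a non-empty family $\mcal F$ of graphs, let $\Forb(\mcal F)$ be the class of graphs with no induced subgraph in $\mcal F$. Classes of this form are called \emph{hereditary properties}. We consider only \emph{non-trivial} ones, meaning those with arbitrarily large members.

\paragraph{The edit distance function.}
Given an $n$-vertex graph $G$ and a hereditary property $\mcal H$, let $\dist(G,\mcal H)$ be the least number of adjacencies of $G$ that must be changed to reach $\mcal H$, divided by $\binom n2$. The extremal problem for this distance was introduced by Axenovich--K\'ezdy--Martin~\cite{AKM} and Alon--Stav~\cite{AS}. Its answer is recorded by the \emph{edit distance function} of Balogh--Martin~\cite{BM},
\[
\ed_{\mcal H}(p)=\limsup_{n\to\infty}\ \max\Bigl\{\dist(G,\mcal H): |V(G)|=n,\ |E(G)|=\bigl\lfloor p\tbinom n2\bigr\rfloor\Bigr\}.
\]
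The basic problem of the subject is to determine $\ed_{\Forb(\mcal F)}$ from $\mcal F$. This has been done for many particular families; see Martin's survey~\cite{Survey}.

\paragraph{Colored regularity graphs.}
A \emph{CRG} is a complete graph whose vertices are colored white or black and whose edges are colored white, black or gray. We regard the color of a vertex $x$ as the color of the pair $xx$. Write $F\mapsto K$ if some map $V(F)\to V(K)$ sends no edge of the graph $F$ to a white pair and no non-edge to a black pair. When $\mcal F$ is understood, we call $K$ \emph{admissible} if $F\not\mapsto K$ for all $F\in\mcal F$.

Let $M_K(p)$ be the matrix with entries $p$, $1-p$ and $0$ at the white, black and gray pairs, respectively. Let $g_K(p)$ be the minimum of $\langle\mu,M_K(p)\mu\rangle$ over probability vectors $\mu$. Then
\begin{equation}\label{eq:min}
\ed_{\Forb(\mcal F)}(p)=\min\{g_K(p):K\text{ is admissible}\}.
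\end{equation}
This formula is from~\cite{BM} with an infimum, and Marchant--Thomason~\cite{MT} showed that the infimum is attained. We call a minimizer \emph{optimal}.

\paragraph{Computing the edit distance function.}
Sampling $k$ vertices from an optimal CRG shows that CRGs of order at most $k$ approximate \eqref{eq:min} to within $1/k$. The exact value is harder to obtain. A search through all CRGs eventually meets an optimal one, but \eqref{eq:min} does not tell us when this has happened.

For $p\in[0.381\ldots,0.618\ldots]$, Martin--Riasanovsky~\cite{MR} classified the relevant CRGs and showed that each property needs only finitely many of them. Cox, Martin and McGinnis~\cite{CMM} found that this finiteness fails further from $1/2$. They call $p$ an \emph{accumulation point} of $\mcal H$ if no finite set of admissible CRGs determines $\ed_{\mcal H}$ on a neighborhood of $p$, and they showed that $1/4$ can be one.

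Our main result settles the problem of exact computation at every computable density. Set
\[
p_c=3\sqrt2-4=0.2426\ldots.
\]

\begin{theorem}\label{thm:main}
Let $p\in(0,1)$ be a computable real number, for example a rational.
\begin{enumerate}
\item If $p_c\le p\le1-p_c$, then there is an algorithm that, given a finite family $\mcal F$, finds an optimal CRG and hence the exact value of $\ed_{\Forb(\mcal F)}(p)$. A single algorithm, with $p$ as part of its input, handles all algebraic $p$ in this interval.
\item If $p<p_c$ or $p>1-p_c$, then there is no such algorithm. Indeed, it is undecidable whether a given finite family $\mcal F$ satisfies $\ed_{\Forb(\mcal F)}(p)=\min\{p,1-p\}$.
\end{enumerate}
\end{theorem}

Note that $p_c<1/4$, so the algorithm reaches past the accumulation point found in~\cite{CMM}.

We prove Theorem~\ref{thm:main} by showing that computing the edit distance function at $p<1/2$ is equivalent to the following problem with $\lambda=(1-2p)/p$. Here $\rho$ is the largest adjacency eigenvalue, and a graph is \emph{$\mcal G$-free} if it has no subgraph, induced or not, in $\mcal G$.
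\begin{quote}
$\Rad(\lambda)$: given a finite family $\mcal G$ of graphs, decide whether some $\mcal G$-free graph $G$ has $\rho(G)>\lambda$.
\end{quote}

\begin{theorem}\label{thm:radius}
For computable $\lambda>0$, the problem $\Rad(\lambda)$ is decidable if and only if $\lambda\le3/\sqrt2$.
\end{theorem}

Jiang--Polyanskii~\cite{JP} showed that there are finitely many minimal graphs with $\rho>\lambda$ exactly when $\lambda<\sqrt{2+\sqrt5}$ and $\lambda$ avoids an explicit sequence. For those $\lambda$, decidability is immediate. The larger constant $3/\sqrt2$ comes from the theorem of Woo--Neumaier~\cite{WN} that a connected graph with $\rho\le3/\sqrt2$ has at most one cycle. Our negative result rests on the undecidability theorem of Bowen, Chapman, Lubotzky and Vidick~\cite{BCLV,BCV}.

Both outcomes have precedents in Tur\'an theory. Brown, Erd\H os and Simonovits~\cite{BES} solved the extremal problem for digraphs algorithmically, while Li--Liu~\cite{LL} proved undecidability for hypergraphs. Theorem~\ref{thm:main} locates the transition between the two within one family of extremal problems.

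The reduction to $\Rad(\lambda)$ uses a description of large optimal CRGs that is valid for every $p\in(0,1/2)$. It also gives the following statement, which was conjectured in~\cite[Section 5]{CMM} and proved there for $s=t$.

\begin{theorem}\label{thm:kst}
For all $s,t\ge1$, no $p\in(0,1]$ is an accumulation point of $\Forb(K_{s,t})$.
\end{theorem}

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} collects the facts about CRGs that we need. Section~\ref{sec:large} describes large CRGs, reduces our problem to $\Rad(\lambda)$ and proves Theorem~\ref{thm:kst}. The positive halves of Theorems~\ref{thm:main} and~\ref{thm:radius} are proved in Section~\ref{sec:alg}, and the negative halves in Section~\ref{sec:undec}. Section~\ref{sec:remarks} contains a consequence for random graphs and some questions.

\section{Preliminaries}\label{sec:prelim}

Complementing the members of $\mcal F$ exchanges $p$ with $1-p$, so we may assume $p\le1/2$. Throughout, $\mcal F$ is finite and $h\ge2$ bounds the orders of its members. An admissible CRG has no gray clique of order $h$.

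A CRG is \emph{$p$-core} if deleting any vertex increases $g_K(p)$. Equivalently, the minimizing $\mu$ is unique and has full support~\cite{Sym}. Some optimal CRG is $p$-core. Following~\cite{CMM}, a CRG is \emph{$0$-core} if it has no black edges and its white edges join only black vertices. Marchant--Thomason~\cite[Lemma 3.23]{MT} showed that $p$-core CRGs are $0$-core when $0<p\le1/2$, and have only gray edges when $p=1/2$. Thus $p=1/2$ is a finite problem, and from now on
\[
0<p<\tfrac12,\qquad\lambda=\frac{1-2p}{p}.
\]
Observe that $p\ge p_c$ if and only if $\lambda\le3/\sqrt2$.

For a $0$-core CRG $K$, let $M=M_K(p)/p$. Its diagonal entries are $\lambda+1$ at black vertices and $1$ at white vertices. Its other entries are $1$ on white edges and $0$ on gray edges. Set
\[
\varphi(K)=\frac p{g_K(p)}=\max_{x\ge0}\bigl(2\langle\one,x\rangle-\langle x,Mx\rangle\bigr),
\]
with $\varphi=0$ for the empty CRG. Optimal CRGs maximize $\varphi$.

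We write $K\oplus L$ for the disjoint union of $K$ and $L$ with gray edges in between, and $K(w,b)$ for the CRG with $w$ white vertices, $b$ black vertices and only gray edges. For a graph $G$, let $\B(G)$ be the CRG on $V(G)$ in which all vertices are black, the edges of $G$ are gray, and the remaining edges are white.

\begin{prop}\label{prop:basic}
Let $K$ and $L$ be $0$-core CRGs.
\begin{enumerate}
\item $\varphi(K\oplus L)=\varphi(K)+\varphi(L)$, so $\varphi(K(w,b))=w+b/(\lambda+1)$. If $U_1,\dots,U_r$ partition $V(K)$, then $\varphi(K)\le\sum_i\varphi(K[U_i])$.
\item $\varphi(\B(G))>1$ if and only if $\rho(G)>\lambda$.
\item If $K$ is admissible, then $\varphi(K)<h$.
\item If $K$ is $p$-core, then $M$ is positive definite, and $x=M^{-1}\one$ is positive with $\langle\one,x\rangle=\varphi(K)$.
\end{enumerate}
\end{prop}
\begin{proof}
The first part follows from the formula for $\varphi$, as $M$ has non-negative entries. For $\B(G)$ we have $\langle\mu,M\mu\rangle=1+\langle\mu,(\lambda I-A_G)\mu\rangle$, so the second follows from the Perron--Frobenius theorem. The third follows from the Motzkin--Straus theorem applied to the gray edges. For the fourth (compare~\cite{MR}), the minimizer $\mu$ is unique and interior. Hence $M\mu$ is a positive multiple of $\one$, and $M$ is positive definite on $\one^\perp$, which is the $M$-orthogonal complement of $\mu$.
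\end{proof}

Finally, we explain what exact computation means. If $p$ is a fixed computable number, then the sign of an integer polynomial at $p$ can be computed, by using the minimal polynomial of $p$ if there is one, and by approximation otherwise. By Tarski's theorem we can therefore compute in the field $\F$ of real numbers algebraic over $\mathbb Q(p)$, and decide first-order statements about the reals with parameters in $\F$. Our algorithms use $p$ only in this way, so they are uniform in algebraic $p$.

\section{CRGs of large order}\label{sec:large}

In this section we show that a large admissible $p$-core CRG consists of a bounded part and a few large sets, each of which nearly acts as a white vertex. That many black vertices can imitate a white one is a theme of~\cite{MT,CMM}. We need a version precise enough to detect an arbitrarily small gain over the white vertex. All constants in this section can be computed from $h$ and an upper bound on $\lambda$, except where a further dependence is stated.

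The first lemma adapts the quasi-clique argument of Hoffman~\cite{Hof} and Kim--Koolen--Yang~\cite{KKY} for graphs with bounded smallest eigenvalue.

\begin{lemma}\label{lem:clusters}
There is a constant $\Delta$ such that every admissible $p$-core CRG has fewer than $h$ sets of black vertices, called \emph{clusters}, with the following properties. The clusters cover all but at most $\Delta$ vertices, and any two share at most $2\Delta$ vertices. For each cluster $V$, a vertex in $V$ has at most $\Delta$ gray neighbors in $V$, and a vertex outside $V$ has at most $\Delta$ white neighbors in $V$.
\end{lemma}
\begin{proof}
Identify the vertices with vectors whose Gram matrix is $M$. A \emph{white clique} will mean a set of black vertices spanning only white edges. Fix an integer $d>2\lambda(\lambda+1)$. We claim that
\begin{equation}\label{eq:split}
\text{no vertex $u$ has both $d$ white and $d$ gray neighbors in a white clique.}
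\end{equation}
Otherwise, let $y$ be the sum of the $d$ white neighbors minus the sum of the $d$ gray ones. Then $\|y\|^2=2d\lambda$, $\langle u,y\rangle=d$ and $\|u\|^2\le\lambda+1$, contrary to the Cauchy--Schwarz inequality.

Put $m=d(d+h)$ and let $\Delta$ be the Ramsey number $R(h,m)$. Any $\Delta$ vertices contain a white clique of order $m$. For such a clique $Q$, let $V(Q)\supseteq Q$ be the set of vertices with fewer than $d$ gray neighbors in $Q$. These vertices are black. By \eqref{eq:split}, every other vertex has fewer than $d$ white neighbors in $Q$.

Suppose that $u\in V(Q)$ has $\Delta$ gray neighbors in $V(Q)$, and take a white clique $Q'$ of order $d$ among them. At least $m-d(d+1)\ge d$ vertices of $Q$ are white neighbors of all of $Q'\cup\{u\}$. Together with $Q'$, they violate \eqref{eq:split}. If instead $u\notin V(Q)$ has $\Delta$ white neighbors in $V(Q)$, choose $Q'$ among these. At least $d$ vertices of $Q$ are white to $Q'$ and gray to $u$, and \eqref{eq:split} fails again.

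Now choose white cliques $Q_1,Q_2,\dots$ of order $m$, with $Q_j$ disjoint from $V(Q_i)$ for $i<j$, for as long as possible. The clusters are the sets $V(Q_i)$, and fewer than $\Delta$ vertices are left over. If $Q_h$ existed, then, since $m\ge hd$, we could greedily pick a gray clique with one vertex from each of $Q_h,\dots,Q_1$, in this order. Lastly, let $i<j$ and $v\in Q_j$. Each vertex of $V(Q_i)\cap V(Q_j)$ is a white neighbor of $v$ in $V(Q_i)$ or a gray neighbor of $v$ in $V(Q_j)$, so there are at most $2\Delta$ of them.
\end{proof}

\begin{lemma}\label{lem:decomp}
Given a computable function $\epsilon\colon\mathbb Z_{\ge0}\to\mathbb Q_{>0}$, we can compute $N$ such that the following holds. The vertex set of every admissible $p$-core CRG $K$ has a partition $S\sqcup V_1\sqcup\dots\sqcup V_r$ with $|S|\le N$, $0\le r<h$ and all vertices of each $V_i$ black. Moreover, if $S'$ is the set of vertices of $S$ with no white neighbor outside $S$, then
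\begin{enumerate}
\item $K[S]\oplus K(r,0)$ is admissible, and so is $K[S']\oplus K(r-1,0)\oplus K[V_i]$ for each $i$;
\item $\varphi(K)\le\varphi(K[S'])+r+\epsilon(|S|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $n_1=1$. Given $n_j$, put $s_j=\Delta+hn_j$ and take $n_{j+1}$ sufficiently large in terms of $s_j$ and $\epsilon(0),\dots,\epsilon(s_j)$. For some $j\le h$, no cluster has size strictly between $n_j$ and $n=n_{j+1}$. Let $V_1,\dots,V_r$ be the clusters of size at least $n$, and let $S$ be the set of remaining vertices. Then $|S|\le s_j$, so we take $N=s_h$.

View the vertices as vectors again. Let $x=M^{-1}\one$ and write $x(U)=\sum_{v\in U}x_v$, so that $x(V(K))=\varphi(K)<h$. Set
\[
\xi=\sum_vx_vv,\qquad\xi_i=\sum_{v\in V_i}x_vv,\qquad z_i=\frac1{|V_i|}\sum_{v\in V_i}v.
\]
For each vertex $u$ we have $\langle\xi,u\rangle=1$ and $\langle z_i,u\rangle=\one_{V_i}(u)+O(1/n)$. Expanding $1=\langle\xi,z_i\rangle$ gives $x(V_i)=1+O(1/n)$. Likewise, $\|z_i\|^2$ and $\langle\xi_i,z_i\rangle$ are $1+O(1/n)$. Since inner products of vertices are non-negative, $\|\xi_i\|^2\le\langle\xi_i,\xi\rangle=x(V_i)$. Thus $\|\xi_i-z_i\|^2=O(1/n)$, and
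\begin{equation}\label{eq:xi}
\langle\xi_i,u\rangle=\one_{V_i}(u)+O(n^{-1/2})\qquad\text{for every vertex }u.
\end{equation}

Let $i\ne i'$. Averaging \eqref{eq:xi} over $V_{i'}$ gives $x(V_i\cap V_{i'})=\langle\xi_i,z_{i'}\rangle+O(1/n)=O(n^{-1/2})$. A vertex $u\in V_i\cap V_{i'}$ would therefore satisfy
\[
2-O(n^{-1/2})\le\langle\xi_i+\xi_{i'},u\rangle\le\langle\xi,u\rangle+(\lambda+1)\,x(V_i\cap V_{i'})=1+O(n^{-1/2}).
\]
So the sets $V_i$ are disjoint.

If $v\in S$ has a white neighbor $u\in V_i$, then $x_v\le\langle\xi-\xi_i,u\rangle=O(n^{-1/2})$. The restriction $x'$ of $x$ to $S'$ satisfies $Mx'\le\one$, and so
\[
\varphi(K[S'])\ge x(S')\ge\varphi(K)-r-O\bigl((s_j+1)n^{-1/2}\bigr).
\]
This proves the second part.

For the first part, note that $K[S']\oplus K[V_i]=K[S'\cup V_i]$. Thus each CRG listed is a sub-CRG of $K$ together with new white vertices, one for each of the sets $V_{i'}$ that it omits. Suppose that some $F\in\mcal F$ maps to it. We move the vertices of $F$ sent to new white vertices, one at a time, to distinct vertices of the corresponding sets $V_{i'}$. Each new image is chosen white to the images already in its own set and gray to all other images in $K$. This is possible because each image rules out at most $\Delta+1$ choices and $n>h(\Delta+1)$. We obtain $F\mapsto K$, a contradiction.
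\end{proof}

\begin{prop}\label{prop:reduction}
If $\Rad(\lambda)$ is decidable, then an optimal CRG at $p$ can be computed from $\mcal F$.
\end{prop}
\begin{proof}
It suffices to decide, given $c\in\F$, whether some admissible $0$-core CRG has $\varphi>c$. We can then test the admissible $0$-core CRGs for optimality one after another, and by \eqref{eq:min} one of them passes.

Choose a rational $\epsilon(s)>0$ smaller than every positive value of $c-\varphi(L)$, where $L$ ranges over the $0$-core CRGs of order at most $s+h$. Let $N$ be given by Lemma~\ref{lem:decomp}. We claim that an admissible CRG with $\varphi>c$ exists if and only if some $0$-core CRG $L$ of order at most $N+h$, possibly empty, satisfies one of the following:
\begin{enumerate}
\item[(a)] $L$ is admissible and $\varphi(L)>c$;
\item[(b)] $\varphi(L)\ge c-1$, and $L\oplus\B(G)$ is admissible for some graph $G$ with $\rho(G)>\lambda$.
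\end{enumerate}
Each is sufficient, by Proposition~\ref{prop:basic}. Conversely, let $K$ be admissible and $p$-core with $\varphi(K)>c$, partition it by Lemma~\ref{lem:decomp}, and suppose that no $L$ satisfies (a). Then
\[
\varphi(K[S])+r\le c<\varphi(K)\le\varphi(K[S])+\sum_{i=1}^r\varphi(K[V_i]).
\]
Hence some $K[V_i]$ has the form $\B(G)$ with $\rho(G)>\lambda$. Also $\varphi(K[S']\oplus K(r,0))>c-\epsilon(|S|)$, so this value is at least $c$. Thus $L=K[S']\oplus K(r-1,0)$ satisfies (b).

Condition (a) is a finite check. For fixed $L$, let $\mcal G$ consist of the graphs $G'$ of order at most $h$ for which $L\oplus\B(G')$ is not admissible. Then $L\oplus\B(G)$ is admissible exactly when $G$ is $\mcal G$-free, so (b) is an instance of $\Rad(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kst}]
Let $s\le t$. The interval $[1/2,1]$ is dealt with in~\cite[Section 5]{CMM}. It suffices to show that, for $\lambda$ in a bounded range, there is always an optimal CRG of bounded order. Both $K(1,s-1)$ and $K(0,t-1)$ are admissible. Let $K$ be optimal, $p$-core and large. Apply Lemma~\ref{lem:decomp} with a constant $\epsilon$ that is less than $(\lambda+2)^{-2}$ throughout the range. Then $r\ge1$.

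As $K[S]\oplus K(r,0)$ is admissible, $r=1$ and $S$ consists of at most $s-1$ black vertices. Comparison with $K(1,s-1)$ gives $\varphi(K[S'])\ge\varphi(K(0,s-1))-\epsilon$. Deleting a vertex of $K(0,s-1)$ lowers $\varphi$ by $1/(\lambda+1)$, and turning an edge white lowers it by $2/(\lambda+1)-2/(\lambda+2)$. Both amounts exceed $\epsilon$. Therefore $S'=S$ and $K=K(0,s-1)\oplus\B(G)$ for a large graph $G$.

Suppose that $v\in V(G)$ has $t-s$ neighbors. Map the smaller side of $K_{s,t}$ bijectively to $S\cup\{v\}$, and the other side bijectively to $S\cup\{v\}$ together with those neighbors. This shows $K_{s,t}\mapsto K$. So $G$ has maximum degree at most $D=t-s-1$. Summing the equations $Mx=\one$ over the $n\ge D+1$ vertices of $G$ gives
\[
\varphi(\B(G))\le\frac n{n+\lambda-D}\le\max\Bigl\{1,\frac{D+1}{\lambda+1}\Bigr\}.
\]
Hence $K(1,s-1)$ or $K(0,t-1)$ is optimal as well.
\end{proof}

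\section{An algorithm up to the threshold}\label{sec:alg}

This section shows that $\Rad(\lambda)$ is decidable for $\lambda\le3/\sqrt2$. The main difficulty lies with graphs that have exactly one cycle. Cutting a long cycle may push $\rho$ below $\lambda$. Unrolling it may create a forbidden subgraph, because the families produced by Proposition~\ref{prop:reduction} can contain disconnected graphs. The following lemma deals with this case.

For a word $w=a_1\cdots a_n$ whose letters lie in $\F$, and for $f=(f_0,\dots,f_n)\in\mathbb R^{n+1}$, set
\[
E_w(f)=\sum_{i=1}^n\bigl(a_if_{i-1}^2-2f_{i-1}f_i\bigr).
\]
Call $w$ \emph{negative} if $E_w(f)<0$ for some $f$ with $f_0=f_n$. This property is invariant under cyclic rotation of $w$.

\begin{lemma}\label{lem:cycle}
Let $\mcal L$ be a regular language over a finite subset of $\F$, given by an automaton, such that
\begin{equation}\label{eq:H}
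E_w(f)\ge0\quad\text{whenever $w\in\mcal L$, $f_0=f_n$ and some $f_i$ is zero.}
\end{equation}
Then we can decide whether $\mcal L$ contains a negative word.
\end{lemma}

We first deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:radius} for $\lambda\le3/\sqrt2$, and of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:reduction}, we need only decide $\Rad(\lambda)$. Let the members of $\mcal G$ have at most $h$ vertices, and write \emph{free} for $\mcal G$-free. We may restrict attention to connected graphs, and we treat three cases in turn.

\emph{At least two cycles.} Every such graph has $\rho>3/\sqrt2$ by~\cite{WN}, so we only ask whether one of them is free. A minimal one is a subdivision of a multigraph with at most three edges. If a subdivided edge has length more than $h+3$, then shortening it by one preserves freeness, since any subgraph on at most $h$ vertices misses an edge of the shortened path. So this case is a finite check.

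\emph{Trees.} The \emph{type} of a graph with one or two labeled roots is the set of isomorphism classes of its subgraphs that contain the roots and at most $h$ other vertices. There are finitely many types. The type determines whether the graph is free. When graphs are joined by edges between roots, and some roots are then unlabeled, the new type can be computed from the old ones.

All rooted trees are built from the one-vertex tree $\bullet$ by the operation $T_1\circ T_2$, which makes the root of $T_2$ a new child of the root of $T_1$. Set
\[
d(\bullet)=\lambda,\qquad d(T_1\circ T_2)=d(T_1)-1/d(T_2).
\]
This is Gaussian elimination on $\lambda I-A_T$, working towards the root. Proper subgraphs of $T$ have smaller spectral radius. Hence $\rho(T)\le\lambda$ if and only if all the denominators that occur are positive and $d(T)\ge0$.

Introduce a variable $d_\tau$ for each type $\tau$ of a free rooted tree, and consider the system
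\[
d_\tau\ge0,\qquad d_\bullet\le\lambda,\qquad d_{\tau'}>0\ \text{ and }\ d_{\tau\circ\tau'}\le d_\tau-1/d_{\tau'}\quad\text{whenever $\tau\circ\tau'$ is free.}
\]
For any solution, induction gives $d(T)\ge d_\tau$ for all $T$ of type $\tau$, and so all free trees have $\rho\le\lambda$. Conversely, if all free trees have $\rho\le\lambda$, then $d_\tau=\inf\{d(T):T\text{ has type }\tau\}$ is a solution; note that $d(T_2)\ge1/\lambda$ when $T_1\circ T_2$ is free. Tarski's theorem therefore decides this case. If no free tree has $\rho>\lambda$, it also computes the infima $d_\tau$, because they form the greatest solution.

\emph{One cycle.} We may now assume that all free trees have $\rho\le\lambda$. A connected graph with one cycle consists of rooted trees $T_1,\dots,T_n$, with $n\ge3$, whose roots are joined cyclically. Eliminating the other vertices shows that it has $\rho>\lambda$ if and only if the word $d(T_1)\cdots d(T_n)$ is negative.

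Let $\mcal L$ consist of the words $d_{\tau_1}\cdots d_{\tau_n}$ for which the types $\tau_1,\dots,\tau_n$ give a free graph. This language is regular: an automaton can store the type of the path of trees read so far, rooted at its two ends. Negativity is preserved by decreasing letters and by small perturbations. Hence a free graph with one cycle and $\rho>\lambda$ exists if and only if $\mcal L$ has a negative word. Setting some $f_i$ to zero corresponds to deleting one of the trees, which leaves a free tree. So \eqref{eq:H} holds by continuity, and Lemma~\ref{lem:cycle} applies.
\end{proof}

\subsection{Negative words in a regular language}

We now prove Lemma~\ref{lem:cycle}. The plan is to write $E_w$ as a sum of non-negative forms minus a single square. This will force a long negative word to consist of two rigid parts and a bounded remainder, and each rigid part will enter the problem through only two numbers.

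\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
A \emph{necklace} is a digraph, with arcs labeled by letters, built from \emph{blocks} $C_1,\dots,C_k$ and \emph{links} $u_1,\dots,u_k$. Each block is strongly connected, has at least one arc, and has designated entrance and exit vertices. The link $u_i$ is a non-empty path from the exit of $C_{i-1}$ to the entrance of $C_i$, with indices modulo $k$. The words of the necklace are $u_1w_1\cdots u_kw_k$, where $w_i$ is a walk in $C_i$ from its entrance to its exit.

Take an automaton for $\mcal L$ whose initial state has no incoming arcs, and split it into strong components. Up to rotation and finitely many words, this expresses $\mcal L$ as a finite union of languages of necklaces. We may thus treat a single necklace, by recursion on the total number of vertices in its blocks. Either of the following facts reduces the problem to finitely many smaller necklaces and individual words:
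\begin{enumerate}
\item[(R1)] a known vertex of a block is visited by no negative word;
\item[(R2)] for a known $N$, every negative word has some $|w_i|<N$.
\end{enumerate}
For (R1), delete the vertex and split into strong components again. For (R2), absorb each possible short $w_i$ into a link.

A walk that repeats no arc of a link can be completed to a rotation of a word of the necklace. Extending $f$ by zeros, we get from \eqref{eq:H} that
\begin{equation}\label{eq:path}
E_w(f)\ge0\quad\text{if the walk $w$ repeats no link arc and $f$ vanishes at both ends.}
\end{equation}

\emph{Step 1: a decomposition of $E_w$.}
Let $D$ be either a block or the necklace with one link removed. For a vertex $q$ of $D$, let $Y_D(q)$ be the infimum of $E_w(f)$ over walks $w$ in $D$ starting at $q$, with $f_0=1$ and $f_n=0$. Let $X_D(q)$ be the infimum over walks ending at $q$, with $f_0=0$ and $f_n=1$. We omit $D$ when it is clear. By \eqref{eq:path}, these numbers are finite and $X+Y\ge0$. For an arc $e$ from $q$ to $q'$ with label $a$, define
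\begin{align*}
\delta^+_e(y,y')&=ay^2-2yy'+Y(q')y'^2-Y(q)y^2,\\
\delta^-_e(y,y')&=ay^2-2yy'-X(q')y'^2+X(q)y^2.
\end{align*}
By the definitions of $Y$ and $X$, these forms are positive semidefinite. Summing along walks shows that $Y$ and $X$ are the greatest functions with this property. So Tarski's theorem computes them. For a walk $w=e_1\cdots e_n$ in $D$ with vertices $q_0,\dots,q_n$, and for any $0\le t\le n$,
\begin{equation}\label{eq:identity}
E_w(f)=Y(q_0)f_0^2+X(q_n)f_n^2+\sum_{i\le t}\delta^+_{e_i}+\sum_{i>t}\delta^-_{e_i}-(X+Y)(q_t)f_t^2,
\end{equation}
where $\delta^\pm_{e_i}$ is evaluated at $(f_{i-1},f_i)$.

\begin{claim}\label{claim:long}
Suppose that $X+Y>0$ on $D$. Then each $\delta^+_e+\delta^-_e$ is positive definite. Moreover, given $\eta>0$ we can compute $N$ such that all walks in $D$ of length $n\ge N$ satisfy
\[
E_w(f)\ge(Y(q_0)-\eta)f_0^2+(X(q_n)-\eta)f_n^2\qquad\text{for all }f.
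\]
\end{claim}
\begin{proof}
A common zero of $\delta^+_e$ and $\delta^-_e$ lies in the kernel of both, and hence in the kernel of their difference. That difference is the non-singular form $(X+Y)(q')y'^2-(X+Y)(q)y^2$. This proves the first statement.

Averaging \eqref{eq:identity} for $t=0$ and $t=n$ now gives $E_w(f)\ge c\sum_if_i^2-C(f_0^2+f_n^2)$, with computable $c,C>0$. If the desired inequality fails, then $\sum_if_i^2=O(f_0^2+f_n^2)$. So some $t$ has $f_t^2=O((f_0^2+f_n^2)/n)$. For large $n$, \eqref{eq:identity} with this $t$ gives the inequality after all.
\end{proof}

\emph{Step 2: reduction to a singular link.}
Suppose that $X_C(q)+Y_C(q)=0$ at a vertex $q$ of a block $C$. Rotate a word $w$ visiting $q$ so that it begins and ends there, and let $f_0=f_n$. Attaching walks in $C$ to both ends and applying \eqref{eq:path} gives $E_w(f)+(X_C+Y_C)(q)f_0^2\ge0$. So (R1) applies. We may thus assume that $X_C+Y_C>0$ on every block.

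For the link $u_i$, running from $q$ to $q'$, and for a vector $g=(g_0,\dots,g_{\rm end})$ along it, set
\[
J_i(g)=X_{C_{i-1}}(q)g_0^2+E_{u_i}(g)+Y_{C_i}(q')g_{\rm end}^2.
\]
This form is positive semidefinite by \eqref{eq:path}. If all $J_i$ are positive definite, apply Claim~\ref{claim:long} to each block, with $\eta$ below all their eigenvalues. This gives (R2).

So assume that $J=J_1$ is singular. Its matrix is tridiagonal with off-diagonal entries $-1$. Hence a non-zero kernel vector has non-zero end entries, and by taking absolute values we may assume that it is non-negative.

From now on, $D$ is the necklace with $u_1$ removed. Let $q_{\rm in}$ be the entrance of $C_1$ and $q_{\rm out}$ the exit of $C_k$. Clearly $Y_D(q_{\rm in})\le Y_{C_1}(q_{\rm in})$. A walk in $C_k$, followed by $u_1$ and then by any walk in $D$, repeats no link arc. So $J$ stays positive semidefinite when $Y_{C_1}(q_{\rm in})$ is replaced by $Y_D(q_{\rm in})$. Evaluating at a kernel vector shows that these two numbers are equal. In the same way, $X_D(q_{\rm out})=X_{C_k}(q_{\rm out})$.

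The words of the necklace are $u_1w$, where $w=e_1\cdots e_n$ is a walk in $D$ from $q_{\rm in}$ to $q_{\rm out}$. Take values $g$ along $u_1$ and $f$ along $w$, with $g_{\rm end}=f_0$ and $f_n=g_0$. By \eqref{eq:identity},
\begin{equation}\label{eq:closed}
E_{u_1w}=J(g)+\sum_{i\le t}\delta^+_{e_i}+\sum_{i>t}\delta^-_{e_i}-(X+Y)(q_t)f_t^2.
\end{equation}
If $X+Y$ vanishes at a vertex of $D$, then no negative word visits that vertex. Either (R1) applies, or the vertex lies on a link and there is no negative word. So we may assume that $X+Y>0$ on $D$.

\emph{Step 3: the shape of a negative word.}
Call an arc $e$ \emph{$+$-tight} if $\delta^+_e$ is singular, and \emph{$-$-tight} if $\delta^-_e$ is singular. A walk is tight of either kind if all its arcs are.

Suppose that $i<j$, that $e_i$ is not $+$-tight, and that $e_j$ is not $-$-tight. We have
\[
E_{u_1w}=J+\sum_{l\le i}\delta^+_{e_l}+\sum_{l\ge j}\delta^-_{e_l}+\Bigl[E_{e_{i+1}\cdots e_{j-1}}-Y(q_i)f_i^2-X(q_{j-1})f_{j-1}^2\Bigr].
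\]
The terms $\delta^+_{e_i}$ and $\delta^-_{e_j}$ contribute at least $c(f_i^2+f_{j-1}^2)$, for a computable $c>0$. Applying Claim~\ref{claim:long} to the bracket, we get a computable bound on $j-i$ for negative words.

Next, let $b=|V(D)|$, and suppose that $e_i$ is not $+$-tight for some $i\le b$. Then $J+\sum_{l\le i}\delta^+_{e_l}$ is positive definite in its variables. Indeed, at a zero of this form we have $f_{i-1}=f_i=0$, and the non-zero off-diagonal entries force the earlier variables to vanish one by one. There are finitely many such forms, so they are all at least $c'(f_i^2+f_n^2)$ for a computable $c'>0$. Applying Claim~\ref{claim:long} to $e_{i+1}\cdots e_n$, we get a computable bound on $n$ for negative words. The same holds if one of the last $b$ arcs is not $-$-tight.

Short words can be checked directly. For a long negative word, let $v$ be the longest $+$-tight prefix of $w$ of length at most $n-b$, and let $v'$ be the longest $-$-tight suffix of the rest. We have shown that
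\[
w=vzv',\qquad|v|,|v'|\ge b,\qquad|z|\text{ is computably bounded.}
\]
Fix one of the finitely many walks $z$, running from $q$ to $q'$, say. Let $P$ be the set of non-empty $+$-tight walks from $q_{\rm in}$ to $q$. Let $P'$ be the set of non-empty $-$-tight walks from $q'$ to $q_{\rm out}$. Since a walk of length $b$ contains a cycle, we may assume that both sets are infinite. It remains to decide whether $u_1vzv'$ is negative for some $v\in P$ and $v'\in P'$.

\emph{Step 4: tight walks.}
For a $+$-tight arc, $\delta^+_e(y,y')=(y'-\sigma_ey)^2/\sigma_e$ for some $\sigma_e>0$. Put $\sigma(e)=R(e)=\sigma_e$, and extend these to walks by
\[
\sigma(\alpha\beta)=\sigma(\alpha)\sigma(\beta),\qquad R(\alpha\beta)=\sigma(\beta)^2R(\alpha)+R(\beta).
\]
By Cauchy--Schwarz, the minimum of $\sum\delta^+$ along $v$, with end values $y$ and $y'$, is $(y'-\sigma(v)y)^2/R(v)$. Define $\sigma'$ and $R'$ for $-$-tight walks in the same way, reading them backwards. For a vector $y=(y_0,\dots,y_{\rm end})$ along $z$, put $Z(y)=E_z(y)-Y(q)y_0^2-X(q')y_{\rm end}^2$. Then $u_1vzv'$ is negative if and only if the form
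\begin{equation}\label{eq:final}
J(g)+Z(y)+\frac{(y_0-\sigma(v)g_{\rm end})^2}{R(v)}+\frac{(y_{\rm end}-\sigma'(v')g_0)^2}{R'(v')}
\end{equation}
takes a negative value.

Every non-empty closed $+$-tight walk $\gamma$ has $\sigma(\gamma)<1$. To see this, take $f_0=1$ and let all $\delta^+$ vanish along $\gamma$. Comparing the cases $t=0$ and $t=n$ of \eqref{eq:identity} gives $(X+Y)(q_0)(1-\sigma(\gamma)^2)=\sum\delta^-$, which is positive by Claim~\ref{claim:long}. Likewise $\sigma'<1$ on closed $-$-tight walks. We call the values of $\sigma$ and $\sigma'$ on the simple cycles that can be traversed by walks in $P$ and $P'$, respectively, the \emph{multipliers}.

If $Z$ is positive semidefinite, there is no negative word. Otherwise, fix a positive vector $y$ with $Z(y)<0$, and let $g$ be the kernel vector of $J$ that makes the last term of \eqref{eq:final} zero. As $R(v)$ is bounded away from zero, \eqref{eq:final} is negative whenever $\sigma(v)/\sigma'(v')$ lies in a certain fixed open subinterval of $(0,\infty)$. If a multiplier of $P$ and a multiplier of $P'$ have logarithms with irrational ratio, then these quotients are dense in $(0,\infty)$, and a negative word exists. If not, then all multipliers are positive integer powers of one number $\theta\in\F\cap(0,1)$. We search in parallel for a negative word and for such a $\theta$. One of the searches ends, so we may assume that $\theta$ is known.

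\emph{Step 5: commensurable multipliers.}
Only finitely many walks in $P$ share a given value of $\sigma$. Since \eqref{eq:final} is non-increasing in $R(v)$, we need only consider one of them that maximizes $R$. Among all such walks, and all their factorizations into single arcs and powers of simple cycles, minimize first the number of single arcs and then the number of factors. No $b$ consecutive factors are single arcs, because they would contain a simple cycle.

Also, no cycle $\gamma$, with a given starting vertex, occurs in two factors. Indeed, suppose that $\gamma^m\beta\gamma^{m'}$ occurs. Replacing $\beta\gamma$ by $\gamma\beta$ inside any walk preserves $\sigma$, and changes $R$ by a positive multiple of $R(\gamma\beta)-R(\beta\gamma)$. So one of $\gamma^{m+m'}\beta$ and $\beta\gamma^{m+m'}$ is at least as good, and it has fewer factors.

We may therefore restrict $v$, and similarly $v'$, to a computable finite list of patterns
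\[
\alpha_0\gamma_1^{m_1}\alpha_1\cdots\gamma_l^{m_l}\alpha_l\qquad(m_1,\dots,m_l\ge1).
\]
For fixed patterns, $\sigma,R,\sigma',R'$ are polynomials over $\F$ in the numbers $\theta^{m_i}$. By quantifier elimination, negativity of \eqref{eq:final} is a Boolean combination of sign conditions on sums $\sum_jc_j\theta^{\ell_j(m)}$, with $c_j\in\F\setminus\{0\}$ and integer linear forms $\ell_j$.

Each such sign condition can be expressed in Presburger arithmetic (compare van den Dries~\cite{vdD}). To do so, choose an integer $N$ with $\theta^N\sum_j|c_j|<\min_j|c_j|$. If one exponent is smaller than all the others by more than $N$, its term determines the sign. Otherwise two exponents differ by one of finitely many integers. In each of these cases we merge the two terms and use induction on the number of terms. Presburger arithmetic is decidable, so the proof is complete.
\end{proof}

\section{Undecidability beyond the threshold}\label{sec:undec}

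Throughout this section, $\lambda>3/\sqrt2$ is fixed and computable. It need not be the spectral radius of any graph, so we require a source of undecidability that tolerates small errors. This is supplied by the theorem that refuted the Aldous--Lyons conjecture.

\begin{theorem}[Bowen--Chapman--Lubotzky--Vidick~{\cite[Section 7]{BCLV}}, Bowen--Chapman--Vidick~\cite{BCV}]\label{thm:BCLV}
From a Turing machine one can compute a free group with generators $a_1,\dots,a_d$, where $d\ge2$, a finite subset $W$ of this group, a family $\mcal W$ of subsets of $W$, and a rational $\delta_0>0$ with the following property. In an action of the group on a finite set, call a point \emph{good} if its stabilizer meets $W$ in a member of $\mcal W$. If the machine halts, then the proportion of good points can be arbitrarily close to $1$. If not, then it is always at most $1-\delta_0$.
\end{theorem}

In the language of~\cite{BCLV}, the good points are those that pass every challenge in the support of the subgroup test. We first restate the theorem for subcubic graphs, meaning graphs of maximum degree at most $3$. The encoding is of a standard kind; see also Lyons--Terlov--Vidny\'anszky~\cite{LTV}.

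\begin{lemma}\label{lem:cubic}
From a Turing machine one can compute a rational $\delta\in(0,1)$ and a finite family $\mcal G_0$ of connected graphs, each with a vertex of degree $3$, such that the following holds. If the machine halts, then there are $\mcal G_0$-free subcubic graphs with average degree arbitrarily close to $3$. If not, then all $\mcal G_0$-free subcubic graphs have average degree at most $3-\delta$.
\end{lemma}
\begin{proof}
A \emph{ring} has vertices $v_1,\dots,v_{2d}$, called ports, with $v_j$ joined to $v_{j+1}$ (cyclically) by a string of $j$ diamonds. Here a diamond is $K_4$ minus an edge, attached through its two vertices of degree $2$. Encode an action on a finite set $\Omega$ by the cubic graph $C(\Omega)$ that has one ring for each point $\omega$, and an edge from port $v_{2i-1}$ of $\omega$ to port $v_{2i}$ of $a_i\omega$ for each $i$. The action can be read off locally. The ports are the vertices in no triangle, the rings are the components left after deleting the edges between ports, and the string lengths determine the numbering of the ports.

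Fix $r$ large in terms of $d$ and $W$. The \emph{ball} of a vertex $o$ in a subcubic graph is the subgraph, rooted at $o$, formed by the edges with an end at distance less than $r$ from $o$. It is \emph{full} if all vertices at distance less than $r$ have degree $3$. It is \emph{legal} if it occurs in some $C(\Omega)$ with $o$ in the ring of a good point. Partial injections of a finite set extend to permutations, so the legal balls can be listed by examining sets $\Omega$ of bounded size. Let $\mcal G_0$ consist of the underlying graphs of the full balls that are not legal. A subcubic graph is $\mcal G_0$-free exactly when all its full balls are legal.

If the machine halts, take $C(\Omega)$ with almost all points good, and delete an edge at every vertex whose ball is not legal. The result is $\mcal G_0$-free and has average degree close to $3$.

Conversely, let a $\mcal G_0$-free subcubic graph have average degree more than $3-\delta$. All but an $O(\delta)$ fraction of its vertices have legal balls, where the implied constant is computable. Identify rings by the local rules above. The edges between them define partial injections $a_i$ on the set of rings, which we extend to permutations. Every vertex with a legal ball lies in a ring, and that ring is a good point. So all but an $O(\delta)$ fraction of the points are good. For $\delta$ small enough in terms of $\delta_0$, the machine must halt.
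\end{proof}

We next move this gap from $3$ to $\lambda$ by replacing edges with trees. Let $\kappa<1/\sqrt2$ satisfy $\kappa+1/\kappa=\lambda$, and put $\psi(y)=\lambda-1/y$. The map $\psi$ is an increasing bijection of $(\kappa,1/\kappa)$, and its orbits there converge to $1/\kappa$. Let $\mcal Y$ be the set of finite sums of numbers $1/d(T)$, where $T$ is a rooted tree with $\rho(T)<\lambda$ and $d(T)$ is as in Section~\ref{sec:alg}. The next lemma is a form of Shearer's caterpillar construction~\cite{Sh}.

\begin{lemma}\label{lem:dense}
The closure of $\mcal Y$ contains $[\kappa,\infty)$.
\end{lemma}
\begin{proof}
The set $\mcal Y$ is closed under $y\mapsto y+1/\lambda$, and under $y\mapsto1/(\lambda-y)$ when $y<\lambda$. Long paths show that its closure contains $\kappa$, and hence all the points $\kappa+m/\lambda$ with $m\in\mathbb Z_{\ge0}$. It suffices to prove density in $U=(\kappa,\kappa+1/\lambda)$. Note that $\kappa+1/\lambda<1/\kappa$.

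Suppose that an open interval $I\subseteq U$ misses $\mcal Y$. Then so does $\psi(I)$. Consequently, for some $m\ge0$, the interval $\psi(I)-m/\lambda$ lies in $U$ and misses $\mcal Y$. Iterate this step. The case $m\ge1$ occurs infinitely often.

Measure length in $(\kappa,1/\kappa)$ using the density $1/((y-\kappa)(1/\kappa-y))$, which $\psi$ preserves. When $m\ge1$, the interval $\psi(I)$ lies in the compact interval $[\kappa+1/\lambda,\psi(\kappa+1/\lambda)]$, so its length is bounded. For $y\in\psi(I)$ and $y'=y-m/\lambda$, we have
\[
y+y'\le2\psi(\kappa+1/\lambda)-1/\lambda<\lambda,
\]
where the last inequality is equivalent to $\kappa^4+\kappa^2<1$. The reciprocal of the density is larger at $y$ than at $y'$ by $(y-y')(\lambda-y-y')$. So every step with $m\ge1$ multiplies the length by at least a fixed factor greater than $1$, a contradiction.
\end{proof}

Let $T$ be a path of length $2\ell$, where $\ell\ge2$, with the roots of some trees joined to its midpoint. For a graph $\Gamma$, form $\Gamma[T]$ by replacing every edge with a copy of $T$, identifying the ends of the path with the ends of the edge.

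\begin{lemma}\label{lem:tune}
Given a rational $\delta\in(0,1)$, we can compute such a tree $T$ and a rational $\lambda'<\lambda$ so that, for subcubic graphs $\Gamma$:
\begin{enumerate}
\item if the average degree of $\Gamma$ is close enough to $3$, then $\rho(\Gamma[T])>\lambda$;
\item if every subgraph of $\Gamma$ has average degree at most $3-\delta$, then $\rho(\Gamma[T])\le\lambda'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the second case, $\rho(\Gamma)\le\rho_0=\sqrt{9-\delta^2}$ by the usual Cheeger argument~\cite{Mo}. Indeed, raise all degrees to $3$ with pendant edges, and extend a non-negative unit Perron vector $f$ by zero. At least $\delta|U|$ edges leave each $U\subseteq V(\Gamma)$. Summing over level sets and applying Cauchy--Schwarz gives $\delta\le\sum_{uv}|f_u^2-f_v^2|\le\sqrt{9-\rho(\Gamma)^2}$.

Let the attached trees $T_i$ have $\rho(T_i)<\lambda$ and $\sum_i1/d(T_i)=y$. Eliminating them leaves the matrix $H(y)=\lambda I-A-y\,e_\ell e_\ell^{\mathsf T}$ on the inner vertices $1,\dots,2\ell-1$ of the path. When $H(y)$ is positive definite, let $a$ and $b$ be the $(1,1)$ and $(1,2\ell-1)$ entries of its inverse. They are positive, continuous and strictly increasing in $y$. Eliminating all vertices outside $V(\Gamma)$ from $\lambda I-A_{\Gamma[T]}$ leaves
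\begin{equation}\label{eq:schur}
\lambda I-aD_\Gamma-bA_\Gamma,
\end{equation}
where $D_\Gamma$ is the diagonal matrix of degrees.

Because $\lambda>3/\sqrt2$, we have $\lambda/3\in(\kappa,1/\kappa)$. Define $f_0=1$, $f_1=\lambda/3$ and $f_{j+1}=\lambda f_j-f_{j-1}$. These numbers are positive, and $f_{j+1}/f_j=\psi^j(\lambda/3)\to1/\kappa$. As $\lambda-2\kappa>\kappa$, we can fix $\ell$ with $y_0=\lambda-2f_{\ell-1}/f_\ell>\kappa$. The matrix $H(y_0)$ sends the positive vector $(f_1,\dots,f_\ell,\dots,f_1)$ to $e_1+e_{2\ell-1}$. So it is positive definite by Perron--Frobenius, and $a+b=\lambda/3$ at $y_0$. By Lemma~\ref{lem:dense}, some $y\in\mcal Y$ slightly above $y_0$ has $H(y)$ positive definite and
\[
3a+\rho_0b<\lambda<3a+3b.
\]
Testing \eqref{eq:schur} on $\one$ proves the first part. For this $T$, the left inequality and the positive definiteness of the eliminated blocks persist when $\lambda$ is replaced by a slightly smaller rational $\lambda'$. This proves the second part. All these conditions can be checked, so a search finds $T$ and $\lambda'$.
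\end{proof}

Finitely many forbidden subgraphs can force a graph to resemble some $\Gamma[T]$ only locally. The margin between $\lambda'$ and $\lambda$ lets us delete a few edges and obtain a global embedding.

\begin{proof}[Proof of Theorem~\ref{thm:radius} for $\lambda>3/\sqrt2$]
Given a Turing machine, take $\mcal G_0,\delta$ from Lemma~\ref{lem:cubic} and $T,\lambda'$ from Lemma~\ref{lem:tune}. Choose $k$ with $(1-1/k)\lambda>\lambda'$. Let $\mcal C$ be the class of subgraphs of the graphs $\Gamma[T]$ with $\Gamma$ subcubic and $\mcal G_0$-free. Membership in $\mcal C$ is decidable, since unused edges and vertices of $\Gamma$ can be deleted.

Let $\mcal G$ consist of the connected graphs outside $\mcal C$ of order at most $N$, where $N$ is large. It contains a star, so $\mcal G$-free graphs have bounded degree. Below, ``bounded'' refers to bounds computable from $k$, $T$ and $\mcal G_0$. We choose $N$ so that every connected subgraph of bounded diameter in a $\mcal G$-free graph lies in $\mcal C$.

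If the machine halts, then some member of $\mcal C$ has $\rho>\lambda$, and it is $\mcal G$-free. Suppose that the machine does not halt. Then all members of $\mcal C$ have $\rho\le\lambda'$. We must show that every connected $\mcal G$-free graph $G$ has $\rho(G)\le\lambda$.

Let $Z$ be the set of vertices of degree at least $3$ in the $2$-core of $G$. If there are none, then $G$ has at most one cycle, and we instead let $Z$ be a single vertex, on the cycle if there is one. For a residue $j$ modulo $k$, delete all edges between distances $i$ and $i+1$ from $Z$, for every $i\equiv j$. Each edge is deleted for at most one $j$. Testing on the Perron vector of $G$, we find a residue $j$ and a resulting component $G'$ with $\rho(G')\ge(1-1/k)\rho(G)$. It suffices to show that $\rho(G')\le\lambda'$.

Each component of $G-Z$ is a tree joined to $Z$ by one or two edges. Along a path in such a tree, the distance to $Z$ has at most four strictly monotone stretches. Hence the components of $G'-Z$ have diameter at most $4k$. If $G$ has at most one cycle, or if $G'$ misses $Z$, then $G'$ has bounded diameter and lies in $\mcal C$. We may assume that neither is the case.

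We use the following observation. Given a connected subgraph $B\subseteq G$ of bounded diameter, embed its $|V(T)|$-neighborhood in some $\Gamma'[T]$ with $\Gamma'$ subcubic and $\mcal G_0$-free. An edge of the $2$-core of $G$ extends in both directions to arbitrarily long non-backtracking walks. In $\Gamma'[T]$, such a walk that heads into an attached tree stops in fewer than $|V(T)|$ steps. So the edges of the $2$-core that meet $B$ are mapped into the subdivision of $\Gamma'$. It follows that the vertices of $Z$ in $B$ are mapped to $V(\Gamma')$. In particular, they have degree $3$ in $G$.

Split each vertex of $Z$ in $G'$ into marked leaves, one for each incident edge. This cuts $G'$ into trees of bounded diameter, each with one or two marked leaves. Apply the observation to the image in $G$ of one such tree, and lift the resulting locally injective map to the universal cover of $\Gamma'[T]$. The tree then embeds in $\Theta[T]$ for a subcubic tree $\Theta$. After unused edges of $\Theta$ are discarded, the marked leaves are leaves of $\Theta$. Gluing the trees $\Theta$ back together at the vertices of $Z$ gives a subcubic multigraph $\Gamma$ with $G'\subseteq\Gamma[T]$.

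Let $\Gamma_0$ be the $2$-core of $\Gamma$. It lies in the union of the paths between marked leaves. So its subdivision, in which each edge becomes a path of length $2\ell$, lies in the $2$-core of $G$. Members of $\mcal C$ have no cycle shorter than $6\ell$, so neither does $G$, and $\Gamma$ is simple.

Furthermore, $\Gamma_0$ is $\mcal G_0$-free. If it contained $B_0\in\mcal G_0$, the observation would embed the subdivision of $B_0$ in the subdivision of a $\mcal G_0$-free graph $\Gamma'$, with a vertex of degree $3$ going to $V(\Gamma')$. Following paths of length $2\ell$ from this vertex would give $B_0\subseteq\Gamma'$.

Thus every subgraph of $\Gamma_0$ has average degree at most $3-\delta$. Since $3-\delta>2$, the same is true of $\Gamma$. Lemma~\ref{lem:tune} now gives $\rho(G')\le\rho(\Gamma[T])\le\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By symmetry, let $p<p_c$. Take the family $\mcal G$ just constructed, and let $\Delta$ bound the degrees of $\mcal G$-free graphs. For some large $m$, there is a bipartite graph with sides of size $m$ in which any two sets of size at least $m/(\Delta+1)$ on opposite sides span both an edge and a non-edge. A random graph has this property, so a search finds one. For $G\in\mcal G$, form $F_G$ by replacing each vertex with a clique of order $m$ and each edge with this bipartite graph. Set
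\[
\mcal F=\{K_{1,\Delta+2}\}\cup\{F_G:G\in\mcal G\}.
\]

We claim that the non-empty admissible $0$-core CRGs are exactly $K(1,0)$ and the CRGs $\B(H)$ with $H$ being $\mcal G$-free. Every member of $\mcal F$ has an edge, so $K(1,0)$ is admissible. The star maps to $K(2,0)$ and to $K(1,1)$, so no other admissible $0$-core CRG has a white vertex. If $G\subseteq H$, then $F_G\mapsto\B(H)$.

Conversely, let $H$ be $\mcal G$-free. A map of the star to $\B(H)$ would send its $\Delta+2$ leaves to distinct vertices of a closed neighborhood in $H$, which is impossible. Suppose that $F_G\mapsto\B(H)$. The clique replacing $v\in V(G)$ is sent into a clique of $H$, so at least $m/(\Delta+1)$ of its vertices have a common image $\pi(v)$. Any two of these large sets span a non-edge, so $\pi$ is injective. For adjacent vertices of $G$ they also span an edge, so $\pi$ embeds $G$ in $H$. This contradiction proves the claim.

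By \eqref{eq:min} and Proposition~\ref{prop:basic}, $\ed_{\Forb(\mcal F)}(p)=p$ if and only if no $\mcal G$-free graph has $\rho>\lambda$. This happens exactly when the machine does not halt.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} also applies to the probability that a random graph has a hereditary property. Write $\Pr[G(n,\pi)\in\mcal H]=2^{-(c_{\mcal H}(\pi)+o(1))\binom n2}$. Thomason~\cite{Th} observed (see also~\cite{MR}) that
\[
c_{\mcal H}(\pi)=-\log_2\bigl(\pi(1-\pi)\bigr)\cdot\ed_{\mcal H}\Bigl(\frac{\log(1-\pi)}{\log(\pi(1-\pi))}\Bigr).
\]
Let $\pi_c\approx0.312$ solve $\pi=(1-\pi)^{1+3/\sqrt2}$. For computable $\pi\in(0,1)$, a CRG giving the exact value of $c_{\Forb(\mcal F)}(\pi)$ can be computed from $\mcal F$ if and only if $\pi_c\le\pi\le1-\pi_c$.

Our algorithm covers a single forbidden graph as a special case, but the construction in Section~\ref{sec:undec} forbids many graphs.

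\begin{question}
Is the threshold still $3\sqrt2-4$ when only one graph is forbidden?
\end{question}

We have made no attempt to bound the running time. For rational $p\in[p_c,1-p_c]$, Theorem~\ref{thm:main} shows that the least order of an optimal CRG is bounded by a computable function of $h$. For the other rational $p\in(0,1)$, there is no computable bound.

\begin{question}
For a fixed rational $p\in[p_c,1/2)$, how fast can the least order of an optimal CRG grow with $h$?
\end{question}

\end{document}
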